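# Idle Copies and Lévy's Confluence Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huet proved that a left-linear term rewriting system is confluent if the inner reduct of each critical peak rewrites to the outer reduct in one parallel step. Lévy asked, in Problem 13 of the RTA list, whether this remains true when the closing step is reversed. A positive answer is given for all non-erasing systems, and for all systems, erasing or not, in which every constant occurring in a left-hand side is reducible. When left-hand sides contain no constants, the closing steps may point in either direction, which answers all three of Lévy's questions for that class. The systems may be infinite, duplicating and non-terminating, and the closing steps may use any rules at any positions. The problem in full generality is left open.

## 1. Introduction

The work of Huet [Hue80] showed that confluence can be established from critical pairs without appeal to termination. Let $t\leftarrow u\to s$ be a critical peak in which $u\to s$ is the step at the root, and write $\rightrightarrows$ for a parallel step. A left-linear system is confluent if $t\rightrightarrows s$ for every such peak. Lévy asked [DJK91, Problem 13] whether any of the following conditions would serve instead:

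- **(L1)** $s\rightrightarrows t$ for every critical peak.
- **(L2)** $s\to^= t$ for every critical peak.
- **(L3)** $s\to^= t$ or $t\to^= s$ for every critical peak.

The difficulty lies in the combination of copying and overlap. A step that passes through a duplicating rule becomes several independent steps. When these meet a common pattern, a reversed closing step can place them in sequence, and each may then be copied again. The usual induction on parallel steps is therefore unavailable.

Our approach is to replace parallel steps by a larger class of reductions. A position is *idle* if no later step acts above or below it. We consider reductions in which every subterm that is duplicated, and every constant that is created, is idle afterwards. We show that such a reduction can be pushed across a step without leaving the class. The proof counts the pattern symbols that may still take part in an overlap, and shows that closing a critical peak always removes one.

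This gives a commutation theorem (Theorem 4.2), from which we obtain the following for left-linear systems:

1. Each of (L1) and (L2) implies confluence if the system is non-erasing (Theorem 5.7).
2. Each of (L1) and (L2) implies confluence if every constant occurring in a left-hand side is reducible (Theorem 5.7).
3. Each of (L1), (L2) and (L3) implies confluence if no left-hand side properly contains a constant (Corollary 4.3).

These results do not settle the whole of Problem 13. The cases that remain, and the earlier partial answers, are discussed in Section 6.

## 2. Terms and steps

We use the standard notions of first-order rewriting [Ter03]. In a rule $l\to r$, the term $l$ is not a variable and contains every variable of $r$. **All systems are assumed to be left-linear.** They may be infinite. A system is *non-erasing* if the two sides of each rule have the same variables. We call a system *reverse closed* if it satisfies (L1), which is implied by (L2).

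A position $q$ is *below* $p$, and $p$ is *above* $q$, if $p$ is a prefix of $q$. This includes the case $p=q$. Incomparable positions are *parallel*, and the *meet* of two positions is their longest common prefix.

The *pattern* of a step is the set of positions matched by function symbols of the left-hand side. Two steps from the same term are related in one of three ways:

- their positions are parallel;
- one lies below a variable of the other's left-hand side;
- their patterns intersect.

In the last case the steps *overlap*, and they form an instance, in context, of a critical peak. We count the overlap of a rule with itself at the root as a trivial critical peak. When both steps are at the root, either may be regarded as the outer one. By left-linearity, the source of a critical peak is a linear term, and each of its function positions belongs to at least one of the two patterns.

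**Example 2.1.** The following system satisfies (L2):

$$
\begin{array}{ll}
k(x)\to m(x) & f(k(x),k(y))\to g(x,y)\\
g(x,y)\to f(m(x),k(y)) \qquad & f(m(x),k(y))\to f(k(x),m(y))\\
g(x,y)\to f(k(x),m(y)) & f(k(x),m(y))\to f(m(x),k(y))\\
d(x)\to f(x,x).
\end{array}
$$

Consider the peak $d(m(x))\leftarrow d(k(x))\to f(k(x),k(x))\to g(x,x)$. Its ends meet only at $f(m(x),m(x))$. To reach this term from $g(x,x)$ takes two steps, the second contracting a redex created by the first. A single step has thus become a reduction that is neither a parallel step nor a development. ∎

It will be convenient to work with two systems $A$ and $B$ over one signature.

**Definition 2.2 (Mixed step).** Write $t\rightleftharpoons s$ if $t=C[t_1,\dots,t_n]$ and $s=C[s_1,\dots,s_n]$, where $n\ge0$ and, for each $i$, either $t_i\to_B s_i$ or $s_i\to_A t_i$ by a step at the root.

## 3. Conversions

Fix the systems $A$ and $B$. A *conversion* is a sequence of terms $t_0,\dots,t_n$ together with $n$ steps. Step $i$ takes place at a position $p_i$. It is either *forward*, $t_{i-1}\to_B t_i$, or *backward*, $t_{i-1}\leftarrow_A t_i$.

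Whatever the direction of the step, we call $t_{i-1}$ its *left term* and $t_i$ its *right term*. One side of the rule is instantiated in each. The positions of the function symbols of these sides form the *left pattern* and the *right pattern* of the step.

A position of the left term is *linked* to a position of the right term in either of two cases:

- they are equal and not below $p_i$;
- they lie at the same relative position below occurrences of the same variable of the rule.

### 3.1. Idle and exposed positions

We need two properties of positions, one determined by the later steps of a conversion and the other by the earlier steps.

**Definition 3.1 (Idleness and exposure).** A position of $t_i$ is *idle* if it is parallel to $p_j$ for all $j>i$.

The set $E_i$ of *exposed* positions of $t_i$ is defined by induction, starting from $E_0=\emptyset$. It consists of:

- the positions linked to a member of $E_{i-1}$; and
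- if step $i$ is backward or $p_i\in E_{i-1}$, the right pattern of step $i$ and all positions strictly above $p_i$.

The *weight* of a step is the number of exposed positions in its left pattern. The weight of a conversion is the sum of the weights of its steps.

Informally, the exposed positions are those that a backward step might use as it is moved to the right. Steps at unexposed positions have weight zero, so copying them costs nothing.

**Lemma 3.2.** *In any conversion:*

1. *A position of $t_i$ is idle iff all leaves of $t_i$ below it are idle.*
2. *Every position above an exposed position is exposed.*
3. *A step does not change the exposure of positions parallel to its own. A forward step changes exposure only below its own position, and exposes nothing new if that position is unexposed.*

*Proof.* Positions below an idle position are idle. Conversely, suppose that $q$ is not idle in $t_i$, and take the least $j>i$ for which $p_j$ is comparable with $q$. The subterm at $q$ is unchanged before step $j$, so $p_j$ is above one of its leaves. This proves (1). Part (2) follows by induction on $i$, and (3) follows from (2) and the definition. ∎

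### 3.2. Separated conversions

The next definition confines copying. Forward steps may copy only to idle positions, and backward steps may copy non-idle subterms only to unexposed positions.

**Definition 3.3 (Separation).** A conversion is *separated* if its steps satisfy the following.

- **(F)** For a forward step with rule $l\to r$, every occurrence in $r$ of a constant, or of a variable repeated in $r$, is at an idle position of the right term.
- **(B)** For a backward step with rule $l\to r$, let $z$ be a variable of $l$ whose position in the right term is not idle. Then the meet of any two distinct occurrences of $z$ in $r$ is at an unexposed position of the left term.

Write $u\Rightarrow s$ if there is a separated conversion from $u$ to $s$ with forward steps only.

Every position of the last term of a conversion is idle. Hence ${\to_B}\subseteq{\Rightarrow}\subseteq{\to_B^*}$.

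### 3.3. Structural properties

Subterms at idle positions may be replaced by arbitrary terms without disturbing later steps. The following lemma uses this to let us reason about one segment of a conversion at a time.

**Lemma 3.4 (Replacement).** *In a separated conversion, replace a segment from $t$ to $s$ by a conversion from $t$ to $s'$, where $s'$ is obtained by replacing subterms at idle positions of $s$. Make the same replacements in all later terms. Suppose that:*

- **(a)** *each new step is below the position of some removed step; and*
- **(b)** *each non-idle position of $s$ that is now exposed in $s'$ was previously exposed in $s$.*

*Then the steps outside the segment still satisfy (F) and (B), and none gains weight.*

*Proof.* In the terms up to $t$, exposure is unchanged, and idle positions remain idle by (a).

From $s$ onwards, the non-idle positions are unchanged. A non-idle position in the right term of a step is linked only to non-idle positions in its left term. The position of a step and its left pattern are also non-idle in its left term. Property (b) therefore extends by induction to all later terms. Weights, and the meets mentioned in (B), involve only left patterns, so the result follows. ∎

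**Lemma 3.5 (Interchange).** *Exchanging adjacent steps at parallel positions preserves separation and weight.*

*Proof.* Neither step affects idleness or exposure below the position of the other. The idle positions before the pair, and the exposed positions after it, do not depend on the order. ∎

## 4. Commutation

Let $A_0$ be the set of rules of $A$ whose left-hand side is a constant. In this section we make two assumptions.

- **(H1)** Every left-hand side of $A$ either is a constant or contains no constant.
- **(H2)** For every critical peak $t\leftarrow_A u\to_B s$, whichever step is outermost, there is a term $s'$ such that $s\to_{A_0}^*s'$ and $t\rightleftharpoons s'$.

We shall move the last backward step of a conversion to the right. Overlaps may replace it by many steps, in both directions, but they decrease the weight. Separation ensures that no other move increases the weight.

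**Lemma 4.1 (Elimination).** *If there is a separated conversion from $t_0$ to $t_n$, then $t_0\Rightarrow v\leftarrow_A^*t_n$ for some $v$.*

*Proof.* There is nothing to prove if all steps are forward. Otherwise, let $x\colon t\leftarrow u$ be the last backward step, at position $p$, and let $y_1,\dots,y_m$ be the steps after it. We construct a separated conversion from $t_0$ to an $A$-reduct of $t_n$ for which the triple

$$(\text{weight},\ \text{number of backward steps},\ m)$$

is lexicographically smaller. By the *variable positions* of $x$ we mean the positions in $u$ of the variables of its left-hand side. In each use of Lemma 3.4, condition (a) will be evident.

**Case 1: every $y_i$ is below a variable position of $x$.** This includes $m=0$.

The steps $y_i$ form one reduction for each variable $z$ of the rule of $x$. Remove $x,y_1,\dots,y_m$. Starting from $t$, perform the reduction for $z$ at each occurrence of $z$ in the right-hand side. The new last term is obtained from $t_n$ by an $A$-step at $p$. Lemma 3.4 applies, since every position of $t_n$ is idle. The copied steps satisfy (F) because the originals did and different copies are parallel.

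If the reduction for $z$ is non-empty, then the position of $z$ is not idle in $u$. If $z$ is repeated, all its occurrences in $t$ are then unexposed, by (B) and Lemma 3.2(2), so the copies have weight zero. If $z$ occurs once, exposed positions below that occurrence are linked to exposed positions of $u$, so the copy weighs no more than the original. Thus the weight does not increase, and there is one backward step fewer.

*Preparation for the remaining cases.* Let $y_j$ be the first step that is not below a variable position of $x$. Each variable position is either strictly below the position of $y_j$ or parallel to it. Use Lemma 3.5 to postpone until after $y_j$ those of $y_1,\dots,y_{j-1}$ that lie below variable positions of the second kind. This does not change the triple.

Let $y\colon u\to s$, at position $q$, be the step that now follows $x$. We have arranged that:

> (†) If $q$ is below a variable position of $x$, then some step after $y$ is above $q$.

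**Case 2: $p$ and $q$ are parallel.** Exchange $x$ and $y$ by Lemma 3.5. This decreases $m$.

**Case 3: $q$ is below a variable $z$ of the rule of $x$.** Replace $x,y$ by one copy of $y$ for each occurrence of $z$ in the right-hand side, followed by a backward step at $p$ using the rule of $x$.

By (†), no position below $q$ is idle in $s$. By (F), the right-hand side of the rule of $y$ therefore has no constants and no repeated variables. The copies of $y$ satisfy (F) trivially. As in Case 1, they together weigh no more than $y$.

The copies do not change the exposure of the left pattern of $x$, by Lemma 3.2(3). Variable positions of $x$ that were idle remain so. Hence the backward step keeps its weight and satisfies (B).

For condition (b), a position exposed in $s$ by the new segment is of one of three kinds:

- It is strictly above $p$ or in the right pattern of $x$.
- It is in the right pattern of $y$, and some copy of $y$ is at an exposed position. In this case $q$ was exposed in $u$.
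- It is connected by links to an exposed position of $t$. In this case it was also so connected through $u$.

In each case it was exposed before. The weight does not increase, and $m$ decreases.

**Case 4: $p$ is below a variable $z$ of the rule of $y$.** The rule of $y$ applies to $t$ at $q$. This new forward step weighs no more than $y$, since the positions of its left pattern that are exposed in $t$ are exposed in $u$. Note that $q$ is exposed in $u$, being strictly above $p$.

Suppose first that $z$ is erased or repeated. Replace $x,y$ by the new forward step alone. Its result $s'$ is obtained from $s$ by contracting the copies of the redex of $x$. These are at idle positions by (F), so the last term changes to an $A$-reduct. The new step satisfies (F) because $y$ did, and there is one backward step fewer.

Suppose instead that $z$ occurs exactly once. Replace $x,y$ by the new forward step followed by the single copy of $x$. That copy is parallel to all positions mentioned in (F), so the forward step satisfies (F). Exposure below the copy, in its left term, is the same as exposure below $p$ in $t$, so it has the weight of $x$. No variable position of $x$ was idle, since all were below $q$. The copy therefore inherits (B), and $m$ decreases.

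In both situations (b) holds. The right pattern of $y$ and the positions strictly above $q$ were exposed in $s$ because $q$ was exposed in $u$. Any further position exposed by the copy of $x$ is linked to one that $x$ exposed in $u$. All other exposure of non-idle positions comes from $t$ along links that were also present through $u$.

**Case 5: $x$ and $y$ overlap.** Let $o$ be the higher of $p$ and $q$. The subterms of $t,u,s$ at $o$ are $\bar t\sigma,\bar u\sigma,\bar s\sigma$ for a critical peak $\bar t\leftarrow_A\bar u\to_B\bar s$. We identify positions of $\bar t,\bar u,\bar s$ with the corresponding positions below $o$. Since $\bar u$ is linear and its function positions are covered by the two patterns, we have:

- **(i)** Each function position of $\bar s$ is in the right pattern of $y$, or is linked to a position in the pattern of $x$ outside that of $y$.
- **(ii)** Each function position of $\bar t$ is in the left pattern of $x$, or is linked to a position in the pattern of $y$ outside that of $x$.
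- **(iii)** Each occurrence of a variable in $\bar t$ or $\bar s$ is linked to its unique occurrence in $\bar u$.

We claim further that:

- **(iv)** Every occurrence in $\bar s$ of a constant, or of a variable repeated in $\bar s$, is idle in $s$.

By (H1), if the pattern of $x$ contains a constant then it consists of that constant alone, and so lies inside the pattern of $y$. By (i), every constant of $\bar s$ is thus in the right pattern of $y$. By (iii), the occurrences of a variable repeated in $\bar s$ lie below the occurrences of a variable repeated by the rule of $y$. Both parts of (iv) now follow from (F).

Take $\bar s'$ as given by (H2). The reduction $\bar s\to_{A_0}^*\bar s'$ acts only below constants of $\bar s$, which are idle. Perform it in $s$, obtaining $s'$, and in all later terms. The last term changes to an $A$-reduct, and (iv) holds for $\bar s'$ in $s'$. Replace $x,y$ by the steps of $\bar t\rightleftharpoons\bar s'$, instantiated by $\sigma$ and placed at $o$, in any order. These steps are mutually parallel. Below any one of them, exposure on the left is therefore as in $t$, and idleness on the right is as in $s'$.

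*The new forward steps satisfy (F).* A constant in the right-hand side of such a step is a constant of $\bar s'$, and is idle by (iv). A repeated variable is instantiated by a term that occurs twice in $\bar s'$. Each leaf of this term is a constant or a variable repeated in $\bar s'$. Its occurrences are therefore idle, by (iv) and Lemma 3.2(1).

*The new backward steps satisfy (B).* Let $\xi$ be a variable of the rule of such a step, with a non-idle position in $s'$, and consider two occurrences of $\xi$ in the right-hand side. By Lemma 3.2(1) and (iv), the instance of $\xi$ in $\bar s'$ contains a non-idle occurrence of a variable $w$.

The two occurrences of $\xi$ give two occurrences of $w$ in $\bar t$ with the same meet. By (iii), these lie below two occurrences of a variable $z$ of the rule of $x$, again with the same meet. The position of $z$ is not idle in $u$, for otherwise $w$ would occur in $\bar s$ only at its position in $\bar u$, and would be idle there. The meet is therefore unexposed, by (B) for $x$.

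*Condition (b) holds.* The position $q$ is exposed in $u$, since it is above $p$ or in the pattern of $x$. By (i), all function positions of $\bar s$ were exposed in $s$, as were all positions strictly above $o$. Any other non-idle position is parallel to $o$ or below a variable of $\bar s$. It can now be exposed only through links from an exposed position of $t$. These links were also present through $u$, by (iii).

*The weight decreases.* The left patterns of the new steps are disjoint sets of function positions of $\bar t$. Their total weight is therefore at most the number of function positions of $\bar t$ exposed in $t$.

Those in the left pattern of $x$ are counted by the weight of $x$. By (ii), each of the others is linked to an exposed position $e$ of $u$ that is in the pattern of $y$ but not in that of $x$. No two are linked to the same $e$. If they were, then $e$ would lie below a variable position of $x$. That position would be comparable with $q$, hence not idle, and (B) would make the meet of two exposed positions unexposed.

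Finally, the lower of $p$ and $q$ belongs to both patterns. It is exposed in $u$, so it is counted in the weight of $y$, but it is not one of the positions $e$. The new steps thus weigh strictly less than $x$ and $y$ together. Lemma 3.4 completes the case. ∎

**Theorem 4.2 (Commutation).** *If the left-linear systems $A$ and $B$ satisfy (H1) and (H2), then*

$$\leftarrow_A^*\cdot\to_B^*\ \subseteq\ \to_B^*\cdot\leftarrow_A^*.$$

*Proof.* A conversion $t\leftarrow_Au\Rightarrow s$ is separated, since its first step satisfies (B) by $E_0=\emptyset$. Lemma 4.1 gives $t\Rightarrow v\leftarrow_A^*s$ for some $v$. Induction on the number of $A$-steps yields

$$\leftarrow_A^*\cdot\Rightarrow\ \subseteq\ \Rightarrow\cdot\leftarrow_A^*.$$

Since ${\to_B}\subseteq{\Rightarrow}\subseteq{\to_B^*}$, the result follows by induction on the number of $B$-steps. ∎

Taking $A=B$ gives our first answer to Lévy's questions.

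**Corollary 4.3.** *Let $R$ be a left-linear system in which no left-hand side properly contains a constant. If the two reducts of every critical peak are related by a mixed step, then $R$ is confluent. In particular, each of (L1), (L2) and (L3) implies that $R$ is confluent.* ∎

## 5. Constants in patterns

We now allow constants in left-hand sides. Throughout this section, $R$ is reverse closed and $\to$ denotes $\to_R$.

A reducible constant in a pattern gives a critical peak, whose closing step lets us reverse the direction of the rule. The rule then need not belong to $A$. Irreducible constants offer no such peak, so we shall remove them by a change of signature.

### 5.1. Dead terms

For every ground redex whose proper subterms are normal forms, choose one contractum. Write $\to_{\mathsf i}$ for the contraction of such a redex, in any context, to its chosen contractum.

Two different $\to_{\mathsf i}$-steps from a term are parallel and commute. It follows, as usual [New42], that all maximal $\to_{\mathsf i}$-reductions from $a$ have the same length $|a|\in\mathbb N\cup\{\infty\}$. When $|a|$ is finite they end in the same term $\mathrm{nf}(a)$, which is a normal form of $R$ if $a$ is ground.

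**Definition 5.1 (Dead set).** A set $D$ of ground terms is a *dead set* if:

- **(D1)** $D$ is closed under subterms, and $|a|$ is finite for all $a\in D$;
- **(D2)** whenever $a\to b$ and one of $a,b$ is in $D$, so is the other, and $\mathrm{nf}(a)=\mathrm{nf}(b)$;
- **(D3)** $D$ contains every normal form $l'\theta$, where $l'$ is a non-variable proper subterm of a left-hand side and $\theta$ maps the variables of $l'$ into $D$.

**Lemma 5.2.**

1. *If every constant occurring in a left-hand side is reducible, then $\emptyset$ is a dead set.*
2. *If $R$ is non-erasing, then the ground terms $a$ with $|a|$ finite form a dead set.*

*Proof.* In (1), no ground subterm of a left-hand side is a normal form, so all three conditions are vacuous.

In (2), only (D2) requires proof. Steps preserve the set of variables of a term, so we need consider only ground terms. We show by induction on $k$ that if $|a|\le k$, and $a\rightrightarrows b$ or $b\rightrightarrows a$, then $|b|$ is finite and $\mathrm{nf}(a)=\mathrm{nf}(b)$. Subterms of $a$ satisfy the same bound. In each direction it therefore suffices to treat a step at the root.

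Suppose that $a=l\sigma\to r\sigma=b$. There is a step $a\to_{\mathsf i}a_1$, and $|a_1|<k$. If it is below a variable of $l$, then $a_1\to b_1$ and $b\to_{\mathsf i}^*b_1$ for some $b_1$. Otherwise the steps overlap, and $b\rightrightarrows a_1$ by (L1). In either case the induction hypothesis applies.

Suppose that $b=l\sigma\to r\sigma=a$. Since the rule is non-erasing, each value of $\sigma$ on a variable of $l$ is a subterm of $a$. We may replace these values by their normal forms, which replaces $a$ and $b$ by $\to_{\mathsf i}$-reducts. There is now a step $b\to_{\mathsf i}b_1$, and it must overlap the step at the root. Hence $a\rightrightarrows b_1$ by (L1), and the direction already proved applies. ∎

Fix a dead set $D$. We call its members *dead*, and all other terms, including variables, *live*. A term with a live subterm is live.

Let $a{\downarrow}$ be obtained by replacing each maximal dead subterm of $a$ by its normal form, and let $\|a\|$ be the number of $\to_{\mathsf i}$-steps that this takes. Call $a$ *reduced* if $\|a\|=0$. By (D2), the term $a{\downarrow}$ is reduced, and it is live if $a$ is.

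A *dead step* is a $\to_{\mathsf i}$-step whose redex is dead. It preserves $a{\downarrow}$ and decreases $\|a\|$. Every term that is not reduced admits one.

### 5.2. The live system

We absorb dead arguments into the function symbols above them.

**Definition 5.3 (Live system).** The signature $\hat\Sigma$ has a symbol $f\langle a_1,\dots,a_n\rangle$ whenever $f$ is an $n$-ary symbol and each $a_i$ is a hole or a dead normal form. If there are no holes, we require $f(a_1,\dots,a_n)$ to be live. The arity of the symbol is its number of holes.

We identify terms over $\hat\Sigma$ with live reduced terms over the original signature. Their positions correspond to the positions of live subterms.

The system $\hat R$ over $\hat\Sigma$ has the rules

$$l\theta\to(r\theta){\downarrow},$$

where $l\to r$ is in $R$, the substitution $\theta$ replaces some of the variables of $l$ by dead normal forms, and $l\theta$ is live and reduced.

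Each $r\theta$ is live by (D2), so $\hat R$ is a well-defined left-linear system.

**Lemma 5.4 (Correspondence).** *Let $u$ be live and reduced. The $\hat R$-steps from $u$ are exactly the steps $u\to_{\hat R}v{\downarrow}$ for which $u\to v$ contracts a live redex. The pattern of the $\hat R$-step consists of the live positions in the pattern of the $R$-step.*

*Proof.* Let $l\sigma$ be a live redex of $u$. Write $\sigma=\theta\tau$, where $\theta$ supplies the dead values and $\tau$ the live ones. All these values are reduced, and $l\theta$ is live and reduced. Every non-ground subterm of $r\theta$ remains live under $\tau$, so

$$(r\sigma){\downarrow}=((r\theta){\downarrow})\tau.$$

The positions above the redex also remain live, so the context is unaffected by $\downarrow$. This gives the required $\hat R$-step. The same equation gives the converse, and the description of the pattern is immediate. ∎

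Now take $B=\hat R$. Let $A$ consist of those rules of $\hat R$ whose left-hand side, as a term over $\hat\Sigma$, is a constant or contains no constant. Then (H1) holds.

For live terms $a$ and $b$, write $a\lhd b$ if there is a term $b'$ such that

$$a{\downarrow}\ \rightleftharpoons\ b'\ \leftarrow_{A_0}^*\ b{\downarrow}.$$

The next lemma shows that every step of $R$ between live terms can be put in this form, whichever way it is read.

**Lemma 5.5 (Orientation).** *If $a$ and $b$ are live, and $a\rightrightarrows b$ or $b\rightrightarrows a$, then $a\lhd b$.*

*Proof.* We use induction on a bound $k$ for $\|a\|$.

In each direction it suffices to treat a step at the root. To see this, write $a=C[a_1,\dots,a_n]$ and $b=C[b_1,\dots,b_n]$, displaying the redexes and their contracta. By (D2), dead pairs $a_i,b_i$ may be replaced by their common normal form and absorbed into $C$. The remaining pairs are live and satisfy $\|a_i\|\le k$. The terms $a{\downarrow}$ and $b{\downarrow}$ consist of a common context filled with the $a_i{\downarrow}$ and the $b_i{\downarrow}$ respectively. Hence $a\lhd b$ follows if $a_i\lhd b_i$ for each $i$.

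Suppose that $a=l\sigma\to r\sigma=b$. If $a$ is reduced, then $a\to_Bb{\downarrow}$ by Lemma 5.4. Otherwise take a dead step $a\to_{\mathsf i}a_1$. If it is below a variable of $l$, then $a_1\to b_1$ for some $b_1$ with $b_1{\downarrow}=b{\downarrow}$. If not, then $b\rightrightarrows a_1$ by (L1). In either case the induction hypothesis gives $a\lhd b$.

Suppose that $b=l\sigma\to r\sigma=a$. We may assume that the values of $\sigma$ are reduced, since reducing them preserves $a{\downarrow}$ and $b{\downarrow}$ and does not increase $\|a\|$. There are three possibilities.

- *The term $b$ is not reduced.* A dead step $b\to_{\mathsf i}b_1$ must then overlap the step at the root, so $a\rightrightarrows b_1$ by (L1). The direction already proved gives $a\lhd b_1$, and $b_1{\downarrow}=b{\downarrow}$.

- *The term $b$ is reduced, and the step $b\to_{\hat R}a{\downarrow}$ uses a rule of $A$.* Then $a\lhd b$ immediately.

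- *The term $b$ is reduced, and the step uses a rule outside $A$.* Its left-hand side $l\theta$ properly contains a constant $c$ of $\hat\Sigma$. Since $c$ is live and the values of $\theta$ are dead, $c=l'\theta$ for a non-variable proper subterm $l'$ of $l$. By (D3), $c$ is not a normal form. Its arguments are normal, so there is a step $b\to_{\mathsf i}b_1$ contracting $c$ itself. By Lemma 5.4, $b\to_{A_0}b_1{\downarrow}$. By (L1), $a\rightrightarrows b_1$, so $a\lhd b_1$ by the direction already proved. Together these give $a\lhd b$. ∎

### 5.3. Confluence

**Theorem 5.6.** *A left-linear reverse closed system that has a dead set is confluent.*

*Proof.* We first check (H2). Let $t\leftarrow_Au\to_Bs$ be a critical peak. By Lemma 5.4, it arises from overlapping $R$-steps $t^\circ\leftarrow u\to s^\circ$ with $t=t^\circ{\downarrow}$ and $s=s^\circ{\downarrow}$. By (L1), one of $t^\circ,s^\circ$ rewrites to the other in a parallel step. Lemma 5.5 gives $t^\circ\lhd s^\circ$, which is (H2). Theorem 4.2 therefore applies.

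Now let $a$ and $b$ be convertible in $R$. By (D2), either all terms in the conversion are dead or all are live. If they are dead, then $\mathrm{nf}(a)=\mathrm{nf}(b)$.

If they are live, apply Lemma 5.5 to each step to obtain

$$a{\downarrow}\ (\to_B\cup\leftarrow_A)^*\ b{\downarrow}.$$

By Theorem 4.2, this can be rearranged as $a{\downarrow}\to_B^*v\leftarrow_A^*b{\downarrow}$. Every $\hat R$-step is an $R$-reduction, so $v$ is a common reduct of $a$ and $b$. ∎

Combining this with Lemma 5.2 gives the main result.

**Theorem 5.7 (Confluence).** *Let $R$ be a left-linear system satisfying (L1) or (L2). If $R$ is non-erasing, or if every constant occurring in a left-hand side of $R$ is reducible, then $R$ is confluent.* ∎

For finite systems, the hypotheses of Theorem 5.7 and Corollary 4.3 are decidable.

## 6. Related work and conclusions

Huet's theorem on parallel closed systems was extended by Toyama [Toy88] and by van Oostrom [vO97]. Both keep its orientation for overlaps below the root. Huet's theorem on strongly closed systems [Hue80] covers (L2) and (L3) when the system is also right-linear.

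Criteria based on parallel critical pairs [Toy81, Gra96] and on simultaneous critical pairs [Oku98] allow other orientations, but impose conditions on peaks involving several redexes. A recent account of the former is given in [SH24]. Example 2.1 satisfies none of these criteria, because $g(x,y)$ does not reach the normal form $f(m(x),m(y))$ in one development.

The closest earlier work is that directed at Problem 13 itself. Oyamaguchi and Ohta [OO97, OO04] obtain partial answers by restricting the positions of the closing steps. Oyamaguchi and Hirokawa [OH14] give a further partial answer by studying the subsystem used to close critical pairs. That approach is developed in [HNOO19], where the duplicating rules of the subsystem are required to terminate relative to the whole system. Our results place no restriction on the positions of closing steps and make no termination assumption on the rules that they use.

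Some ingredients of the proof have precedents. Induction on the size of overlapping material goes back to [Hue80], and a measure on contracta is used in [OO97]. The instantiation of rules by ground normal forms appears in [OH14]. Lemma 5.2(2) is an analogue of the classical conservation properties of non-erasing orthogonal systems [Ter03]. The additional ingredient here is the class of separated conversions, which allows a size measure to survive duplication.

We have not proved that (L1), (L2) or (L3) implies confluence for every left-linear system. Our results show that a counterexample to (L1) or (L2) must have both an erasing rule and an irreducible constant in some left-hand side. A counterexample to (L3) must have a constant properly inside some left-hand side.

The restriction on constants is used at just one point of Lemma 4.1, namely claim (iv). Without (H1), a constant from the pattern of the backward step can survive into the other reduct without being idle, and a closing step may then copy a reducible ground term built on it. Dead sets remove such constants, but an erasing rule can take a term with no innermost normal form to a term that has one, so that (D2) fails. An extension to all systems would have to account for these steps.
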